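# Local asymptotics for exit times from cones, and for the voter model with any number of blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkova and Raschel found the asymptotics of the probability that one particular walk leaves the quadrant exactly at time $n$. We prove the corresponding result, with the limit law of the exit point, for general centred lattice and non-lattice walks in starlike cones of any dimension. No moment assumption is needed beyond those giving the known limit theorems for $\{\tau>n\}$. In the quadrant we determine all periodicity effects. We also extend their voter-model result from four blocks to any finite number of blocks, with explicit constants and an error term.

## 1. Introduction

### 1.1 Previous results

Let $Z_n$ be a sum of $n$ independent copies of a centred vector $\xi\in\mathbb R^d$. Under $\mathbf P_x$ put $S_n=x+Z_n$. For a set $K$ and $x\in K$ let
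$$\tau=\min\{n\ge0:S_n\notin K\},\qquad a(n)=\mathbf P_x(\tau>n).$$

Kurkova and Raschel [KR, Theorem 1] considered $K=(0,\infty)^2$ and $S_n=(X_n,Y_n)$, with $\xi$ uniform on $\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$. They proved
$$\mathbf P_{(i_0,j_0)}(\tau=n,\ Y_n=0)\sim\frac9{16}\sqrt{\frac3\pi}\;\frac{i_0j_0(i_0+j_0)}{n^{5/2}}.\tag{1}$$
This walk describes the voter model with four blocks of opinions. They left open the extension of their analysis to all walks with steps to the eight nearest neighbours.

The best general results are due to Denisov and Wachtel [DW1, DW2, DW3]. Let $\xi$ have identity covariance and let $K\ne\mathbb R^d$ be an open cone. Call $K$ *starlike* if $x_0+K\subset K$ and $\operatorname{dist}(x_0+K,\partial K)>0$ for some $x_0$. Convex cones are starlike. Let $u$ be the positive harmonic function in $K$ vanishing on $\partial K$, extended by zero. It is homogeneous of some degree $p>0$. Let $\mu$ be the probability measure with density $c_Ku(y)e^{-|y|^2/2}$. Their conclusions are
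$$a(n)\sim\varkappa V(x)n^{-p/2},\qquad \mathbf P_x(S_n/\sqrt n\in\cdot\mid\tau>n)\Rightarrow\mu,\tag{2}$$
where $\varkappa>0$ and $V(x)=\lim_n\mathbf E_x[u(S_n);\tau>n]$. These hold in each of the following cases.

* [DW2] $K$ is convex, or starlike and $C^2$ away from $0$. Moreover $\mathbf E|\xi|^p<\infty$ and $\mathbf E|\xi|^{2+\delta}<\infty$ for some $\delta>0$.
* [DW3] $K$ is Lipschitz and starlike, $p\ge1$, and $u(y)\asymp|y|^{p-1}\operatorname{dist}(y,\partial K)$. Moreover $\mathbf E|\xi|^p<\infty$ and $\mathbf E|\xi|^2\log(1+|\xi|)<\infty$.

One has $V(x)>0$ if the killed walk can reach arbitrarily distant points $y$ with $\operatorname{dist}(y,\partial K)/|y|$ bounded below.

The tail estimate (2) cannot simply be differenced to give $\mathbf P_x(\tau=n)$. In dimension one, such local asymptotics follow from fluctuation theory [VW, Do]. In higher dimensions there are local limit theorems for the *position* of the surviving walk [DW1, RT, PPS]. The one designed for points near the boundary [RT] needs more than $p+2$ moments and contains a non-explicit boundary factor. To my knowledge, the asymptotics of $\mathbf P_x(\tau=n)$ for $d\ge2$ were known only for exactly solvable models and models reducible to dimension one.

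For the discrete-time voter model with arbitrarily many blocks, the time to reach the two-block state has finite moments of order below $3/2$ [BFMP] and an infinite moment of order $3/2$ [KR].

### 1.2 New results

Call $\xi$ *lattice* if its support generates a lattice $\Lambda$. Its *period* is $q=[\Lambda:\Lambda_0]$, where $\Lambda_0$ is generated by the differences of points of the support. Call $\xi$ *non-lattice* if $|\mathbf Ee^{i\langle\theta,\xi\rangle}|<1$ for all $\theta\ne0$, and then put $q=1$. Non-lattice laws may be purely atomic.

**Theorem 1.** *Let $d\ge2$ and let $K$ be a starlike cone. Let $\xi$ be centred with identity covariance, and either lattice or non-lattice. Suppose that (2) holds with $V(x)>0$. Then*
$$\mathbf P_x(n\le\tau<n+q)\sim\frac{qp}2\,\varkappa V(x)\,n^{-p/2-1}.$$
*Conditionally on this event, $S_\tau/\sqrt n$ converges in law to*
$$\nu(dy)=\frac{c_K}{p}\,e^{-|y|^2/2}\,\Delta u(dy),$$
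*where $\Delta u$ is the distributional Laplacian of $u$, a measure on $\partial K$.*

For $q=1$ this gives the asymptotics of $\mathbf P_x(\tau=n)$. Grouping times cannot be avoided in general: the walk with steps $(\pm1,\pm1)$ started at $(1,1)$ leaves the quadrant only at odd times. On smooth parts of $\partial K$, the measure $\Delta u$ is $|\nabla u|$ times surface measure. In a planar wedge, $\nu$ gives each side mass $1/2$.

In the quadrant we can separate individual times and axes for every period. Let $S_n=(X_n,Y_n)$ be a walk on $\mathbb Z^2$. After rescaling, assume that its vertical steps generate $\mathbb Z$. Let $b$ be their period, so that they are all congruent to some $v$ modulo $b$. Let $H\ge1$ be the size of the first strict descending ladder height of $Y$. Let $O$ have the limiting overshoot law
$$\mathbf P(O=l)=\mathbf P(H>l)/\mathbf EH,\qquad l\ge0.$$

**Theorem 2.** *Let $K=(0,\infty)^2$. Let $\xi\in\mathbb Z^2$ be centred, with nondegenerate covariance and correlation coefficient $\rho$, and put $p=\pi/\arccos(-\rho)$. Suppose that, after normalising the covariance, (2) holds at $x=(i_0,j_0)$ with $V(x)>0$. Then*
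$$\mathbf P_x(\tau=n,\ Y_n\le0)=\Big(\frac p4\,w_n+o(1)\Big)\frac{\varkappa V(x)}{n^{p/2+1}},\qquad w_n=b\,\mathbf P(j_0+nv+O\equiv0\bmod b).$$

This covers every nondegenerate zero-drift walk with steps to the eight nearest neighbours, from every starting point. Indeed, such a walk has a step in $\{(1,0),(0,1),(1,1)\}$ and a step increasing each coordinate. It can therefore move deep into the quadrant, so $V>0$. For these walks $O=0$. Hence $w_n=1$ if the vertical step can be zero, and $w_n=2\cdot\mathbf 1\{n\equiv j_0\bmod2\}$ otherwise.

Finally, consider the voter model of [BFMP, KR]. A configuration $\eta\in\{0,1\}^{\mathbb Z}$ equals $1$ far to the left and $0$ far to the right. At each step, a uniformly chosen pair of disagreeing neighbours is replaced by $00$ or $11$, with equal probabilities. Let $N(\eta)$ be the number of finite blocks of zeros, so that there are $2N+2$ blocks. Put
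$$\tau_m=\min\{k:N(\eta_k)<m\}.$$
Thus $\tau_1$ is the hitting time of the two-block state. Write $D(y)=\prod_{r<s}(y_s-y_r)$, and define
$$V_m(\eta)=(2m)!\sum_{y_1<\dots<y_{2m}}D(y)\,\mathbf 1\{(\eta(y_1),\dots,\eta(y_{2m}))=(0,1,\dots,0,1)\},$$
$$\alpha_m=\frac{m(2m+1)}2,\qquad G_m=\prod_{j=1}^{2m}\Gamma\Big(1+\frac j2\Big),\qquad c_m=\frac1{G_m}\Big(\frac{2m+1}4\Big)^{\alpha_m}.$$

**Theorem 3.** *For every $\eta$ and every $1\le m\le N(\eta)$,*
$$\mathbf P_\eta(\tau_m=k)=\alpha_mc_mV_m(\eta)\,k^{-\alpha_m-1}\big(1+O_\eta(1/k)\big).$$
*In particular,*
$$\mathbf P_\eta(\tau_1=k)=\frac98\sqrt{\frac3\pi}\;V_1(\eta)\,k^{-5/2}\big(1+O_\eta(1/k)\big).$$
*Given $\tau_1=k$, the block erased by the last move is a block of ones with probability tending to $1/2$.*

For $N=1$ with block sizes $i_0,j_0$, we have $V_1=i_0j_0(i_0+j_0)$, and we recover (1).

We do not treat walks with drift, or laws that are neither lattice nor non-lattice in the above sense.

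### 1.3 Method and credit

Theorems 1 and 2 rest on the fact that the killed walk is dominated by the free walk, and so inherits some of its regularity in time. A related principle is known in operator theory: analyticity [Gl] and the Ritt property [BGT] pass to dominated positive operators. Our argument is elementary and does not use these results. It also covers atomic non-lattice walks, which need not be regular in time in total variation.

Theorem 3 is proved separately. The exponent $\alpha_m$ is Fisher's exponent for $2m+1$ non-colliding walkers [Fi], and $V_1/2$ is the martingale used in [BFMP]. The cancellations in Section 5 are of the kind familiar from Pfaffian formulas for annihilating walks [TZ, Sn].

## 2. Regularity of the exit law in time

In this section $d\ge1$, and $\xi$ is centred with finite nondegenerate covariance. Either $\xi$ is lattice and $K$ is any Borel set, or $\xi$ is non-lattice and $K$ is a starlike cone.

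Put $Pf(y)=\mathbf Ef(y+\xi)$ and $Qf=\mathbf 1_KP(\mathbf 1_Kf)$. Call $F:\mathbb R^d\to[0,1]$ *admissible* if it is Borel (lattice case) or $1$-Lipschitz (non-lattice case). For $k\ge1$ define
$$h_k^F(y)=\mathbf E_y[F(S_k);\tau=k],\qquad h_k(y)=\mathbf P_y(\tau=k),\qquad M_k=\sup_yh_k(y).$$
The Markov property gives $h^F_{k+1}=Qh_k^F$. In particular $M_k$ is non-increasing.

**Lemma 4.** *For every $\varepsilon>0$ there are $\gamma\in(0,1)$ and $m_0$ with the following property. If*
$$m\ge m_0,\qquad 0\le j\le\gamma m,\qquad q\mid j,\tag{3}$$
*then $\|P^{m+j}h_k^F-P^mh_k^F\|_\infty\le\varepsilon M_k$ for all $k\ge1$ and all admissible $F$.*

*Proof.* Below, $o(1)$ refers to the limit $m,m'\to\infty$ with $m'/m\to1$ and $m\equiv m'\bmod q$. It is uniform in $k$, $F$ and the starting point. Let $\varphi_m$ be the centred Gaussian density with the covariance of $Z_m$.

*Lattice case.* The variables $Z_m$ and $Z_{m'}$ lie in the same coset of $\Lambda_0$. Uniformly on this coset, the local limit theorem [Sp] gives
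$$\mathbf P(Z_m=y)=\operatorname{covol}(\Lambda_0)\varphi_m(y)+o(m^{-d/2}).$$
By Scheffé's argument, the total variation distance between $Z_m$ and $Z_{m'}$ is $o(1)$. Since $0\le h_k^F\le M_k$, the claim follows.

*Non-lattice case, step 1: coupling.* Stone's theorem [St] states that, for fixed $s>0$ and uniformly in $y$,
$$\mathbf P(Z_m\in y+[0,s)^d)=s^d\varphi_m(y)+o(m^{-d/2}).$$
Fix $z_0\in\mathbb R^d$ and $\delta>0$, and tile $\mathbb R^d$ by cubes of diameter $\delta$. By Scheffé's argument, the cube containing $Z_m+z_0$ and the cube containing $Z_{m'}$ have laws at total variation distance $o(1)$. So the two variables can be coupled to satisfy $|Z_{m'}-Z_m-z_0|\le\delta$ with probability $1-o(1)$.

Consequently, suppose that bounded functions $\phi,\phi'\ge0$ satisfy $\phi(y)\le\phi'(y+z)$ for all $y$ and all $z$ with $|z-z_0|\le\delta$. Then
$$P^m\phi\le P^{m'}\phi'+o(1)\|\phi\|_\infty.\tag{4}$$

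*Step 2: a height function.* Since $K$ is a starlike cone, there is a vector $e$ such that $y+te+z\in K$ whenever $y\in K$ and $|z|\le t$. It follows that $g(y)=\sup\{t:y-te\in K\}$ is finite and $1$-Lipschitz, with
$$K=\{g>0\},\qquad g(y+te)=g(y)+t.$$
For an interval $I$ put $r_k^I(y)=\mathbf P_y(\tau>k,\ g(S_k)\in I)$.

By the central limit theorem, there is $L$ such that the event $\{|Z_L+\sqrt L\,e|\le\sqrt L-1\}$ has probability $c>0$. On this event $g(y+Z_L)\le g(y)-1$ for all $y$. Hence
$$c\,r_k^{(0,1]}(y)\le\mathbf P_y(k<\tau\le k+L)\le LM_k.$$
Thus $r_k^{(0,1]}\le C_0M_k$, where $C_0=L/c$.

*Step 3: thin boundary layers are negligible.* Fix an integer $J\ge1$ and put $\delta=1/(4J)$. The intervals $I_i=(4i\delta,4(i+1)\delta]$, $0\le i<J$, partition $(0,1]$.

If $|z-(4i+1)\delta e|\le\delta$, then translation by $z$ raises every height by an amount in $[4i\delta,(4i+2)\delta]$. A surviving path therefore still survives after translation, and
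$$r_k^{(0,2\delta]}(y)\le r_k^{I_i}(y+z).$$
Apply (4) with both times equal to $m'$, and average over $i$. By step 2,
$$P^{m'}r_k^{(0,2\delta]}\le\big(C_0/J+o(1)\big)M_k.\tag{5}$$

*Step 4: conclusion.* Let $|z-\delta e|\le\delta$, and translate by $z$ a path that exits at time $k$. The new path survives until time $k-1$. At time $k$ it either exits or has height in $(0,2\delta]$. Since $F$ is $1$-Lipschitz,
$$h_k^F(y)\le h_k^F(y+z)+r_k^{(0,2\delta]}(y+z)+(|e|+1)\delta M_k.$$
By (4) and (5),
$$P^mh_k^F\le P^{m'}h_k^F+\big(C_0/J+(|e|+1)\delta+o(1)\big)M_k.$$
The same holds with $m$ and $m'$ exchanged. Taking $J$ large finishes the proof. ∎

**Lemma 5.** *There is a constant $C_1$ such that $M_k\le C_1/k$ for all $k\ge1$.*

*Proof.* Use Lemma 4 with $\varepsilon=1/6$. For $m,j$ as in (3), we have $2m-j\ge m$, and so
$$h_{3m}=Q^{m+j}h_{2m-j}\le P^{m+j}h_{2m-j}\le P^mh_{2m-j}+M_m/6.$$
There are at least $\gamma m/q$ allowed values of $j$, and $\sum_jh_{2m-j}\le1$ pointwise. Averaging over $j$ gives $M_{3m}\le q/(\gamma m)+M_m/6$, that is,
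$$3mM_{3m}\le 3q/\gamma+\tfrac12\,mM_m.$$
So $mM_m$ is bounded along the sequence $m=3^im_0$. Monotonicity of $M_m$ gives the bound for all $m$. ∎

**Lemma 6.** *Let $\varepsilon,m,j$ be as in Lemma 4. Let $l\ge0$, $k\ge1$ and $n=l+m+k$. For $x\in K$ and admissible $F$,*
$$|h^F_{n+j}(x)-h_n^F(x)|\le\frac{C_1}k\Big(\varepsilon\,\mathbf P_x(\tau>l)+\mathbf P_x(l<\tau\le l+2m)\Big).$$

*Proof.* For $i\in\{m,m+j\}$, the Markov property gives
$$Q^lP^ih_k^F(x)-h^F_{l+i+k}(x)=\mathbf E_x[h_k^F(S_{l+i});\ l<\tau\le l+i].$$
Both of these quantities lie between $0$ and $M_k\mathbf P_x(l<\tau\le l+2m)$. By Lemma 4, the two values of $Q^lP^ih_k^F(x)$ differ by at most $\varepsilon M_k\mathbf P_x(\tau>l)$. Now apply Lemma 5. ∎

**Corollary 7.** *Suppose that $a(n)$ is regularly varying with index $-\alpha$. Put*
$$\omega(s)=\limsup_{n\to\infty}\ \frac n{a(n)}\ \sup_{F\text{ admissible}}\ \max_{0\le j\le sn,\ q\mid j}|h^F_{n+j}(x)-h_n^F(x)|.$$
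*Then $\omega(s)\to0$ as $s\downarrow0$.*

*Proof.* Let $\varepsilon<1/3$. In Lemma 6 take $l=\lfloor n/3\rfloor$ and $m=\lfloor\varepsilon n\rfloor$, so that $k\ge n/3$. We have $a(l)/a(n)\to3^\alpha$ and
$$\mathbf P_x(l<\tau\le l+2m)/a(l)\to1-(1+6\varepsilon)^{-\alpha}\le6\alpha\varepsilon.$$
Hence $\omega(s)\le3^{\alpha+1}C_1(1+6\alpha)\varepsilon$ whenever $s<\gamma\varepsilon$. ∎

## 3. Proof of Theorem 1

**Step 1: the limit on the diffusive scale.** Condition on $\tau>n$. The increments after time $n$ are independent of this event. By (2) and Donsker's theorem, $(S_{\lfloor nt\rfloor}/\sqrt n)_{t\ge1}$ converges in law to a Brownian motion $(B_t)_{t\ge1}$ with $B_1\sim\mu$. Let $R$ be its exit time from $K$, and put $W=B_R/\sqrt R$.

Since $K$ is starlike, there is a nonempty open cone $\Gamma$ such that $y-\Gamma\subset\mathbb R^d\setminus\overline K$ for all $y\notin K$. So $R<\infty$ almost surely. By Blumenthal's law, $B$ enters $\mathbb R^d\setminus\overline K$ immediately after $R$. The exit time and exit point are therefore almost surely continuous functionals of the path. Thus, given $\tau>n$,
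$$(\tau/n,\ S_\tau/\sqrt\tau)\Rightarrow(R,W).\tag{6}$$

For $t\ge1$ we have $a(\lfloor nt\rfloor)/a(n)\to t^{-p/2}$, so $\mathbf P(R>t)=t^{-p/2}$. Apply (6) and (2) also with $\lfloor nt\rfloor$ in place of $n$. For bounded continuous $f$ this gives
$$\mathbf E[f(W);R>t]=t^{-p/2}\,\mathbf Ef(W),\qquad \mathbf E[f(B_t/\sqrt t);R>t]=t^{-p/2}\mu(f).\tag{7}$$
In particular $R$ and $W$ are independent.

**Step 2: $W$ has law $\nu$.** Let $f\in C_c^\infty(\mathbb R^d)$ and $\mathcal Lf=\Delta f-y\cdot\nabla f$. Itô's formula for $f(B_t/\sqrt t)$ on $[1,R]$, together with (7), gives
$$\mathbf Ef(W)=\mu(f)+\int_1^\infty\frac{t^{-p/2}}{2t}\,\mu(\mathcal Lf)\,dt=\mu(f)+\frac1p\,\mu(\mathcal Lf).$$
Put $\tilde f=e^{-|y|^2/2}f$. Then $e^{-|y|^2/2}\mathcal Lf=\Delta\tilde f+\operatorname{div}(y\tilde f)$. Homogeneity of $u$ gives $\int u\operatorname{div}(y\tilde f)=-p\int u\tilde f$. Therefore
$$\mathbf Ef(W)=\frac{c_K}p\int u\,\Delta\tilde f=\nu(f).$$

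**Step 3: localisation.** Let $f:\mathbb R^d\to[0,1]$ be Lipschitz. The function $f(\cdot/\sqrt n)$ is admissible for large $n$. Put
$$\beta_{n,j}=\mathbf E_x\big[f(S_\tau/\sqrt n);\ n+jq\le\tau<n+(j+1)q\big].$$
Fix $s>0$ and let $J=\lfloor sn/q\rfloor$. By (6), and since $\mathbf P_x(\tau=n)=o(a(n))$,
$$\frac1{a(n)}\sum_{j=0}^{J-1}\beta_{n,j}\to\mathbf E[f(\sqrt R\,W);R\le1+s].$$
Apply Corollary 7 at the times $n,\dots,n+q-1$. It shows that each term of the sum differs from $\beta_{n,0}$ by at most $(q\omega(s)+o(1))a(n)/n$. Hence
$$\limsup_{n\to\infty}\Big|\frac{n\beta_{n,0}}{a(n)}-\frac qs\,\mathbf E[f(\sqrt R\,W);R\le1+s]\Big|\le q\,\omega(s).$$
Let $s\downarrow0$. By steps 1 and 2, we obtain $n\beta_{n,0}/a(n)\to\frac{qp}2\nu(f)$. The choice $f=1$ gives the first assertion, and general $f$ gives the second. ∎

**Remark.** With $f=1$, step 3 uses only regular variation. So in the setting of Section 2, if $a(n)$ is regularly varying with index $-\alpha<0$, then $\mathbf P_x(n\le\tau<n+q)\sim q\alpha\,a(n)/n$. For lattice walks this holds for an arbitrary set $K$.

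## 4. Proof of Theorem 2

Normalising the covariance maps the quadrant to a wedge of angle $\arccos(-\rho)$, whose exponent is the stated $p$. Let $q$ be the period of the planar walk. Since the vertical steps generate $\mathbb Z$, we have $\gcd(v,b)=1$. Since $q\xi\in\Lambda_0$, we have $b\mid qv$. Hence $b\mid q$.

**Step 1: residues of a one-dimensional passage time.** Start $Y$ at an integer $y>0$, and let $\theta$ be the first time that $Y\le0$. We claim that, as $y\to\infty$ and uniformly in $r$,
$$\mathbf P_y(\theta\equiv r\bmod q)=\frac bq\,\mathbf P(y+rv+O\equiv0\bmod b)+o(1).\tag{8}$$

Apply Lemma 6 to $Y$ on the half-line, with $l=0$, $j=b$ and a fixed large $m$. For $n\ge2m$ it gives
$$|\mathbf P_y(\theta=n+b)-\mathbf P_y(\theta=n)|\le\frac{2C_1}n\big(\varepsilon+\mathbf P_y(\theta\le2m)\big).$$
Here $\varepsilon$ is arbitrary and $\mathbf P_y(\theta\le2m)\to0$. So for each $A>1$, the sum of the left side over $y^2/A\le n\le Ay^2$ tends to zero. Since $\theta/y^2$ converges in law to a variable in $(0,\infty)$, the sum over all $n$ also tends to zero. Consequently
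$$\mathbf P_y(\theta\equiv r\bmod q)=\frac bq\,\mathbf P_y(\theta\equiv r\bmod b)+o(1).$$

Modulo $b$ we have $Y_\theta\equiv y+\theta v$. Thus $\theta\equiv r$ if and only if $y+rv-Y_\theta\equiv0$. The ladder height $H$ has finite mean because the variance is finite, and it has span one by the Wiener–Hopf factorisation [Sp]. The renewal theorem gives $-Y_\theta\Rightarrow O$, and (8) follows.

**Step 2: residues of the exit time.** Fix $s>0$ and condition on $\tau>n$. Let $T_1$, $T_2$ and $\sigma$ be the first times from $n$ onwards at which, respectively, $X\le0$, $Y\le0$ and $Y\le n^{1/4}$.

As in Section 3, $(T_1,T_2,\sigma)/n$ converges in law to $(R_1,R_2,R_2)$, where $R_1,R_2$ are the Brownian hitting times of the two boundary lines. These times have no atoms. They are almost surely distinct, because Brownian motion does not hit the vertex. Hence the events
$$\{\tau\le(1+s)n,\ Y_\tau\le0\}\qquad\text{and}\qquad A_n=\{\sigma<T_1,\ \sigma\le(1+s)n\}$$
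differ by an event of conditional probability $o(1)$. By (7) and the reflection symmetry of the wedge, both have conditional probability tending to $\frac12(1-(1+s)^{-p/2})$.

The event $A_n$ is determined at time $\sigma$. Overshoots are tight, so $Y_\sigma\to\infty$ in probability. Also $Y_\sigma\equiv j_0+\sigma v\bmod b$. Apply the strong Markov property at $\sigma$, and then (8) with $r=n-\sigma$. Given the past at time $\sigma$, the probability that $T_2\equiv n\bmod q$ is $w_n/q+o(1)$, in probability. Therefore
$$\frac1{a(n)}\sum_{0<j\le sn,\ q\mid j}\mathbf P_x(\tau=n+j,\ Y_\tau\le0)=\frac{w_n}{2q}\big(1-(1+s)^{-p/2}\big)+o(1).$$

**Step 3: localisation.** Corollary 7 with $F(y_1,y_2)=\mathbf 1\{y_2\le0\}$ now gives
$$\limsup_{n\to\infty}\Big|\frac{n\,\mathbf P_x(\tau=n,\ Y_n\le0)}{a(n)}-\frac{w_n}2\cdot\frac{1-(1+s)^{-p/2}}s\Big|\le\omega(s).$$
Since $w_n\le b$, letting $s\downarrow0$ proves the theorem. ∎

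## 5. Proof of Theorem 3

The *walls* of $\eta$ are the integers $x_1<\dots<x_{2N+1}$ at which $\eta(x_i-1)\ne\eta(x_i)$. At each step, a uniformly chosen wall moves by $\pm1$, and two walls that meet are both removed. Let $\ell(\eta)=x_{2N+1}-x_1$. Throughout this section, $n=2m+1$ and $\alpha=\alpha_m$.

### 5.1 A martingale

**Lemma 8.** *The process $V_m(\eta_k)$ is a martingale, and $0\le V_m\le(2m)!\,\ell^{2\alpha}$. If $N(\eta)=m$, then $V_m(\eta)=D(x)$.*

*Proof.* The sum defining $V_m$ has at most $\ell^{2m}$ nonzero terms, each at most $\ell^{m(2m-1)}$. This gives the bound.

We next show that
$$V_m(\eta)=U(x):=\sum_{i_1<\dots<i_n}(-1)^{\sum_r(i_r-r)}D(x_{i_1},\dots,x_{i_n}).\tag{9}$$
For integers $z_1<\dots<z_n$ one has the classical identity
$$D(z)=(2m)!\sum_{y:\ z_r\le y_r<z_{r+1}}D(y_1,\dots,y_{2m}).$$
To check it, write $D(z)=\big(\prod_{j=1}^{2m}j!\big)\det\big[\binom{z_r}{j-1}\big]_{r,j=1}^n$, subtract consecutive rows, and use Pascal's rule.

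Insert this identity into $U$, and put $y_0=-\infty$ and $y_n=+\infty$. Since $\eta(x_i)-\eta(x_i-1)=(-1)^i$, the coefficient of $(2m)!\,D(y)$ is
$$\prod_{r=1}^n\ \sum_{i:\ y_{r-1}<x_i\le y_r}(-1)^{i-r}=\prod_{r=1}^n(-1)^r\big(\eta(y_r)-\eta(y_{r-1})\big).$$
This equals $1$ if $(\eta(y_1),\dots,\eta(y_{2m}))=(0,1,\dots,0,1)$, and $0$ otherwise. This proves (9), and with it the last assertion of the lemma.

The discrete Laplacian of $D$ is an antisymmetric polynomial of lower degree than $D$, so it vanishes. Hence $U$ is harmonic for simple random walk on $\mathbb Z^{2N+1}$.

It remains to check that removing two walls that meet does not change $U$. Suppose that $x_i=x_{i+1}$. Terms of (9) containing both indices vanish. Terms containing exactly one of them cancel in pairs. The remaining terms form $U$ of the vector with these two entries deleted, because shifting indices by two preserves signs. ∎

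### 5.2 Exactly $2m+1$ walls

**Lemma 9.** *Let $N(\eta)=m$ and $f_k(\eta)=\mathbf P_\eta(\tau_m=k)$. Then $\tau_m<\infty$ almost surely. There is $C=C(m)$ such that, for all $k\ge1$,*
$$f_k(\eta)\le CV_m(\eta)k^{-\alpha-1},\qquad |f_k(\eta)-\alpha c_mV_m(\eta)k^{-\alpha-1}|\le CV_m(\eta)\,\ell(\eta)^2k^{-\alpha-2}.$$

*Proof.* Until time $\tau_m$, the wall vector is a simple random walk $x+Z_k$ on $\mathbb Z^n$. The reflection principle [GZ], applied at the first collision, gives
$$\mathbf P_\eta(\tau_m>k)=\mathbf E\operatorname{sgn}D(x+Z_k).$$

We use de Bruijn's Pfaffian identity [dB],
$$\operatorname{sgn}D(x)=\frac1{2^mm!}\sum_{\varsigma\in\mathfrak S_n}\operatorname{sgn}(\varsigma)\prod_{l=1}^m\operatorname{sgn}(x_{\varsigma(2l)}-x_{\varsigma(2l-1)}),$$
and the formula $\operatorname{sgn}z=\frac1{2\pi}\int_{-\pi}^\pi\sin(z\theta)\cot(\theta/2)\,d\theta$, valid for $z\in\mathbb Z$. Writing the sines as exponentials gives
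$$\operatorname{sgn}D(x)=\frac1{(2\pi)^m}\int_{[-\pi,\pi]^m}A(x,\theta)\prod_l\cot\frac{\theta_l}2\,d\theta,\qquad A(x,\theta)=\frac{\det[e^{ix_j\lambda_r}]_{j,r=1}^n}{m!\,(2i)^m}.$$
Here $\lambda=(-\theta_1,\theta_1,\dots,-\theta_m,\theta_m,0)$, and $A$ is real. As a function of $x$, $A$ is an eigenfunction of the walk with eigenvalue
$$\psi(\theta)=\frac1n\Big(1+2\sum_l\cos\theta_l\Big).$$

The Harish-Chandra–Itzykson–Zuber formula [IZ] states that
$$\det[e^{ix_j\lambda_r}]=\frac{i^{n(n-1)/2}D(x)D(\lambda)}{\prod_{j=1}^{n-1}j!}\int e^{i\operatorname{tr}(\operatorname{diag}(x)\,\mathsf U\operatorname{diag}(\lambda)\,\mathsf U^*)}\,d\mathsf U,$$
where $d\mathsf U$ is the Haar probability measure on the unitary group. Let $\Phi_x(\theta)$ be the real part of the integral. Since $\sum_r\lambda_r=0$, we may translate $x$ so that $x_1=0$. Then $1-\cos t\le t^2/2$ gives
$$|\Phi_x|\le1,\qquad|1-\Phi_x(\theta)|\le C\ell^2|\theta|^2.\tag{10}$$

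Put $E(\theta)=D(\theta_1^2,\dots,\theta_m^2)^2$. We have $D(\lambda)=(-2)^mE(\theta)\prod_l\theta_l^3$ and $i^{n(n-1)/2}=(-i)^m$. Combining the formulas above,
$$\mathbf P_\eta(\tau_m>k)=\frac{D(x)}{\pi^mm!\prod_{j=1}^{2m}j!}\int_{[-\pi,\pi]^m}\psi^k\,\Phi_x\,E\,\prod_l\frac{\theta_l^3}2\cot\frac{\theta_l}2\;d\theta.\tag{11}$$
The formula for $f_k$ is the same, with $\psi^{k-1}(1-\psi)$ in place of $\psi^k$.

Since $\psi\ge(1-2m)/n>-1$, we have $|\psi|\le e^{-c|\theta|^2}$ on the cube, for some $c>0$. Also $1-\psi\le C|\theta|^2$, and the weight multiplying $\psi^k\Phi_x$ in (11) is $O(|\theta|^{2\alpha-m})$. So (11) tends to zero, and the first bound on $f_k$ follows. By (10), replacing $\Phi_x$ by $1$ changes $f_k$ by $O(D(x)\ell^2k^{-\alpha-2})$.

Near zero, $\log\psi=-|\theta|^2/n+O(|\theta|^4)$ and $\frac t2\cot\frac t2=1+O(t^2)$. By Laplace's method, the integral for $f_k$ with $\Phi_x$ replaced by $1$ equals $-I'(k)+O(k^{-\alpha-2})$, where
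$$I(k)=\int_{\mathbb R^m}e^{-k|\theta|^2/n}E(\theta)\prod_l\theta_l^2\,d\theta=\Big(\frac nk\Big)^{\alpha}\int_{\mathbb R_+^m}D(t)^2\prod_lt_l^{1/2}e^{-t_l}\,dt.$$
By the Laguerre case of Selberg's integral [Me, Chapter 17], the last integral is $\prod_{j=1}^mj!\,\Gamma(j+\frac12)=G_m$. The duplication formula for $\Gamma$ gives
$$\pi^mm!\prod_{j=1}^{2m}j!=4^\alpha G_m^2.$$
So the main term of $f_k$ is $\alpha c_mD(x)k^{-\alpha-1}$. Finally, $D(x)=V_m(\eta)$ by Lemma 8. ∎

### 5.3 Any number of walls

Fix $\eta$ and use downward induction on $m$. Lemma 9 settles the case $m=N(\eta)$. By the strong Markov property, it also shows that every $\tau_m$ is almost surely finite.

Let $m<N(\eta)$ and put $\sigma=\tau_{m+1}$, so that $N(\eta_\sigma)=m$. Since $\alpha_{m+1}=\alpha+2m+\frac32$, the induction hypothesis gives
$$\mathbf P(\sigma>k)=O(k^{-\alpha-7/2}),\qquad\text{and hence}\qquad\mathbf E\sigma^{\alpha+1}<\infty.\tag{12}$$

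Each wall, frozen when it is removed, is a martingale with increments bounded by one. Put $\ell_*=\max_{k\le\sigma}\ell(\eta_k)$. The Burkholder–Davis–Gundy inequality and (12) give $\mathbf E\ell_*^{2\alpha+2}<\infty$. By Lemma 8, the martingale $V_m(\eta_{k\wedge\sigma})$ is dominated by the integrable variable $(2m)!\,\ell_*^{2\alpha}$. Optional stopping and Hölder's inequality yield
$$\mathbf EV_m(\eta_\sigma)=V_m(\eta),\qquad\mathbf E\big[V_m(\eta_\sigma)(\ell_*^2+\sigma)\big]<\infty.\tag{13}$$

By the strong Markov property and (12),
$$\mathbf P_\eta(\tau_m=k)=\mathbf E[f_{k-\sigma}(\eta_\sigma);\ \sigma\le k/2]+O(k^{-\alpha-7/2}).\tag{14}$$
On the event $\{\sigma\le k/2\}$, Lemma 9 gives
$$f_{k-\sigma}(\eta_\sigma)=\alpha c_mV_m(\eta_\sigma)k^{-\alpha-1}+O\big(V_m(\eta_\sigma)(\ell_*^2+\sigma)k^{-\alpha-2}\big).$$
Moreover $\mathbf E[V_m(\eta_\sigma);\sigma>k/2]=O(1/k)$ by (13). Taking expectations and using (13) completes the induction. For $m=1$ we have $c_1=\frac34\sqrt{3/\pi}$, which gives the stated constant.

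For the last assertion, let $\tilde f_k$ be the probability that $\tau_1=k$ and the last move erases a block of ones. If $N(\eta)=1$, the two block sizes perform the walk in (1). Theorem 2 with $p=3$ and $w_n=1$ then gives $k^{5/2}\tilde f_k(\eta)\to\frac34c_1V_1(\eta)$.

For general $\eta$, the decomposition (14) holds for $\tilde f$ as well. Since $\tilde f_k\le f_k\le CV_1k^{-5/2}$ on configurations with $N=1$, dominated convergence and (13) give the same limit $\frac34c_1V_1(\eta)$. This is half of $\lim_k k^{5/2}\mathbf P_\eta(\tau_1=k)$. ∎

## References

* [BFMP] V. Belitsky, P. A. Ferrari, M. V. Menshikov, S. Yu. Popov, A mixture of the exclusion process and the voter model, *Bernoulli* 7 (2001), 119–144.
* [BGT] A. Borichev, A. Gomilko, Yu. Tomilov, Beurling–Kato theory, Hardy–Sobolev calculus and Ritt operators, arXiv:2607.10507.
* [dB] N. G. de Bruijn, On some multiple integrals involving determinants, *J. Indian Math. Soc.* 19 (1955).
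* [DW1] D. Denisov, V. Wachtel, Random walks in cones, *Ann. Probab.* 43 (2015), 992–1044.
* [DW2] D. Denisov, V. Wachtel, Alternative constructions of a harmonic function for a random walk in a cone, *Electron. J. Probab.* 24 (2019); arXiv:1805.01437.
* [DW3] D. Denisov, V. Wachtel, Random walks in cones revisited, *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024); arXiv:2112.10244.
* [Do] R. A. Doney, Local behaviour of first passage probabilities, *Probab. Theory Related Fields* 152 (2012).
* [Fi] M. E. Fisher, Walks, walls, wetting, and melting, *J. Stat. Phys.* 34 (1984).
* [GZ] I. Gessel, D. Zeilberger, Random walk in a Weyl chamber, *Proc. Amer. Math. Soc.* 115 (1992).
* [Gl] J. Glück, Analyticity of positive semigroups is inherited under domination, arXiv:2204.13964.
* [IZ] C. Itzykson, J.-B. Zuber, The planar approximation II, *J. Math. Phys.* 21 (1980).
* [KR] I. Kurkova, K. Raschel, Passage time from four to two blocks of opinions in the voter model and walks in the quarter plane, arXiv:0905.2310.
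* [Me] M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.
* [PPS] D. C. Pham, M. Peigné, D. T. Son, A local limit theorem for nonlattice multidimensional random walks in cones, arXiv:2603.26228.
* [RT] K. Raschel, P. Tarrago, Boundary behavior of random walks in cones, arXiv:1803.09253.
* [Sn] P. Śniady, Determinant and Pfaffian formulas for particle annihilation, arXiv:2602.13183.
* [Sp] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
* [St] C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, *Ann. Math. Statist.* 36 (1965), 546–551.
* [TZ] R. Tribe, O. Zaboronski, Pfaffian formulae for one dimensional coalescing and annihilating systems, *Electron. J. Probab.* 16 (2011), 2080–2103.
* [VW] V. Vatutin, V. Wachtel, Local probabilities for random walks conditioned to stay positive, *Probab. Theory Related Fields* 143 (2009).
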